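\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\blow}[2]{{#1}^{\langle{#2}\rangle}}

\begin{document}

\title{Tree Densities via Random Colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many copies of a fixed forest $T$ can a sparse $n$-vertex graph contain? Huynh and Wood showed that the maximum is $\Theta(n^{\alpha_s(T)})$ for $s$-degenerate graphs, and for every minor-closed class that includes all graphs of treewidth $s$ but not some $K_{s+1,t}$. Here $\alpha_s(T)$ is the largest number of pairwise non-adjacent vertices of degree at most $s$ in $T$. We give a short, self-contained proof of both theorems. The first needs only a vertex ordering. The second follows from the first bound and one random colouring, which shows that once the leaves of $T$ are placed, each vertex of degree greater than $s$ has boundedly many possible positions.
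\end{abstract}

\maketitle

\section{Introduction}

A basic problem in extremal graph theory is to count the copies of a fixed graph in the members of a graph class\footnote{Graphs are finite and simple, the forest $T$ is non-empty, and $\NN:=\{1,2,\dots\}$.}. Write $C(H,G)$ for the number of subgraphs of $G$ isomorphic to $H$, and $C(H,\GG,n)$ for the maximum of $C(H,G)$ over the $n$-vertex graphs $G$ in a class $\GG$. A set of pairwise non-adjacent vertices is \emph{stable}, and $\alpha(H)$ denotes the maximum size of a stable set in $H$. Put
$$\alpha_s(H):=\alpha\big(H[\{v\in V(H):\deg_H(v)\leq s\}]\big).$$

Huynh and Wood \cite{HW} proved that these parameters govern the number of copies of a forest in many sparse classes. Their first main theorem concerns degeneracy\footnote{A graph is \emph{$k$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $k$.}.

\begin{thm}[\cite{HW}]
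\label{Degeneracy}
For each $k\in\NN$ and each forest $T$, the class $\DD_k$ of $k$-degenerate graphs satisfies
$$C(T,\DD_k,n)\in\Theta(n^{\alpha_k(T)}).$$
\end{thm}

Their second concerns minor-closed classes\footnote{A \emph{minor} of $G$ is a graph obtainable from $G$ by deleting vertices and edges and contracting edges. A \emph{tree-decomposition} of $G$ assigns a \emph{bag} of vertices of $G$ to each node of a tree, so that each edge has both ends in some bag, and the nodes whose bags contain any given vertex form a non-empty subtree. A graph has \emph{treewidth} at most $s$ if it has a tree-decomposition whose bags have size at most $s+1$. Such a graph is $s$-degenerate.}.

\begin{thm}[\cite{HW}]
\label{MinorClosed}
Let $s,t\in\NN$. Suppose that a minor-closed class $\GG$ contains all graphs of treewidth at most $s$, and does not contain $K_{s+1,t}$. Then each forest $T$ satisfies
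$$C(T,\GG,n)\in\Theta(n^{\alpha_s(T)}).$$
\end{thm}

The upper bounds in \cite{HW} come from a lemma on excluded subgraphs. Its proof passes through three successively smaller families of copies of $T$, using K\H{o}nig's edge cover theorem with the pigeonhole principle, then Eppstein's coherence lemma \cite{Eppstein}, and then the sunflower lemma \cite{ER}.

This paper proves Theorems~\ref{Degeneracy} and~\ref{MinorClosed} with none of these tools. The reason for passing to subfamilies is that copies of $T$ can overlap in complicated ways, whereas a minor needs disjoint branch sets. Our main observation is that the overlaps do not have to be removed. Under a random colouring, the paths that come out in the correct colour merge into disjoint branch sets, however they intersect (Lemma~\ref{Fan}).

Section~\ref{LowerSection} gives the lower bounds. The upper bounds are proved in Section~\ref{UpperSection} for Theorem~\ref{Degeneracy} and in Section~\ref{MinorSection} for Theorem~\ref{MinorClosed}. The excluded-subgraph lemma is then not needed for either theorem. Since it has further applications in \cite{HW}, Section~\ref{BeyondSection} proves it too, by a direct induction and with a better constant.

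\subsection{Related Results}

The closest earlier work is that of Gy\H{o}ri, Paulos, Salia, Tompkins and Zamora \cite{GPSTZ}, who proved Theorem~\ref{MinorClosed} for trees in planar graphs. Our proof follows their plan: place the low-degree vertices first, and then bound the number of positions of every other vertex using disjoint paths to the leaves. For the second step they prove the planar case of Lemma~\ref{Fan} (with three paths and an unspecified constant), by an induction on path lengths that uses the regions of a plane embedding. What is new here, to our knowledge, is the random colouring proof of that lemma, which needs no embedding and no induction and applies to every excluded $K_{r,t}$. It is in the spirit of the colour-coding method of Alon, Yuster and Zwick \cite{AYZ}.

Counting along a degeneracy ordering, as in Lemma~\ref{Ordering}, is a standard algorithmic technique; see Chiba and Nishizeki \cite{CN} and Bressan \cite{Bressan}. The bound $O(n^{\alpha(H)})$ for degenerate graphs is proved in \cite{GPSTZ}. To obtain $\alpha_k(H)$ we only add the remark that a vertex preceding all its neighbours has degree at most $k$.

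More general results are known, with much longer proofs. Huynh, Joret and Wood \cite{HJW} found the order of $C(H,\GG,n)$ for every graph $H$ when $\GG$ is the class of graphs embeddable in a given surface. Liu \cite{Liu} did so for $\DD_k$ and for all hereditary classes with bounded expansion. Recently, English and Spiro \cite{ES} used Helly-type theorems to bound the number of copies of a tree in classes defined by arbitrary excluded subgraphs.

\section{Lower Bound}
\label{LowerSection}

The next lemma gives the lower bound in both theorems. The construction is that of \cite{HW}, with a shorter check of its treewidth.

\begin{lem}
\label{Lower}
Let $s\in\NN$, and let $T$ be a forest with $h$ vertices. For each $n\geq h$, some $n$-vertex graph $G$ of treewidth at most $s$ has $C(T,G)\geq\lfloor n/h\rfloor^{\alpha_s(T)}$.
\end{lem}

\begin{proof}
Let $X$ be a stable set of $\alpha_s(T)$ vertices of degree at most $s$ in $T$. Form $G$ from $T$ by replacing each $x\in X$ with a set $C_x$ of $\lfloor n/h\rfloor$ vertices, each with neighbourhood $N_T(x)$. Selecting one vertex from each $C_x$ gives the required number of copies of $T$.

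To index a tree-decomposition of $G$, take $T$, subdivide once each edge with no end in $X$, and attach the elements of $C_x$ to $x$ as leaves, for each $x\in X$. Assign the bag $\{v\}$ to each $v\in V(T)\setminus X$, the bag $\{v,w\}$ to the node subdividing $vw$, the bag $N_T(x)$ to each $x\in X$, and the bag $N_T(x)\cup\{y\}$ to each $y\in C_x$. These bags have size at most $s+1$ and cover every edge of $G$. A vertex of $C_x$ lies in just one bag. A vertex $v\in V(T)\setminus X$ lies in exactly the bags at $v$, at the nodes adjacent to $v$, and at the leaves attached to those nodes, which form a subtree. Joining the components of the indexing forest into a tree shows that $G$ has treewidth at most $s$. Finally, $|V(G)|\leq n$, so we may pad $G$ with isolated vertices.
\end{proof}

\section{Upper Bound}
\label{UpperSection}

As in \cite{HW}, an \emph{image} of $H$ in $G$ is an injective map $V(H)\to V(G)$ that sends edges to edges, and $I(H,G)$ is the number of images. Clearly $C(H,G)\leq I(H,G)$.

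\begin{lem}
\label{Ordering}
Let $k,n\in\NN$. For every graph $H$ with $h$ vertices and every $k$-degenerate graph $G$ with $n$ vertices,
$$I(H,G)\leq h!\,k^h\,n^{\alpha_k(H)}.$$
\end{lem}

\begin{proof}
By repeatedly deleting a vertex of minimum degree, order $V(G)$ so that each vertex has at most $k$ later neighbours. Each image of $H$ induces one of the $h!$ orderings of $V(H)$. Fix an ordering that occurs, and let $X$ be the set of vertices of $H$ with no earlier neighbour. Then $X$ is stable. An image inducing this ordering sends the neighbours of $x\in X$ to distinct later neighbours of one vertex of $G$, so $\deg_H(x)\leq k$. Hence $|X|\leq\alpha_k(H)$.

Now build such an image by placing the vertices of $H$ in order. A vertex in $X$ has at most $n$ possible positions. Any other vertex has at most $k$, since it must go to a later neighbour of a vertex already placed.
\end{proof}

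Theorem~\ref{Degeneracy} follows from Lemma~\ref{Lower} with $s=k$ and Lemma~\ref{Ordering} with $H=T$.

\section{Minor-Closed Classes}
\label{MinorSection}

Let $A$ be a set of vertices in a graph, and let $v\notin A$ be another vertex. An \emph{$A$-fan} with \emph{centre} $v$ is a union of $|A|$ paths, one from $v$ to each vertex of $A$, any two of which share only $v$. The following lemma is the key step.

\begin{lem}
\label{Fan}
Let $r,t,h\in\NN$, let $G$ be a graph with no $K_{r,t}$ minor, and let $A$ be a set of $r$ vertices of $G$. Then at most $(t-1)(r+1)^h$ vertices of $G$ are centres of $A$-fans with at most $h$ vertices.
\end{lem}

\begin{proof}
Say $A=\{a_1,\dots,a_r\}$. Give $a_i$ colour $i$, and colour every other vertex independently and uniformly at random from $\{0,1,\dots,r\}$. Let $B_i$ be the component containing $a_i$ in the subgraph induced by colour $i$. Call a vertex \emph{good} if it has colour $0$ and has a neighbour in each of $B_1,\dots,B_r$. There are always at most $t-1$ good vertices, since otherwise contracting each $B_i$ gives a $K_{r,t}$ minor.

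Suppose that $v$ is the centre of an $A$-fan $P_1\cup\dots\cup P_r$ with at most $h$ vertices, where $P_i$ ends at $a_i$. With probability at least $(r+1)^{-h}$, the vertex $v$ has colour $0$ and, for each $i$, all of $P_i-v$ has colour $i$. In that event $v$ is good. So if there are $N$ such centres, taking expectations gives $N(r+1)^{-h}\leq t-1$.
\end{proof}

Like the proof in \cite{HW}, ours uses the sparsity of minor-closed classes. Mader's classical bound \cite{Mader} suffices: every graph with no $K_p$ minor is $2^p$-degenerate\footnote{For completeness, here is the usual proof that average degree at least $2^p$ forces a $K_p$ minor. The case $p=1$ is trivial. For $p\geq2$, pass to a minor-minimal non-empty graph with average degree at least $2^p$. Contracting any edge destroys more than $2^{p-1}$ edges, so each edge lies in at least $2^{p-1}$ triangles. The neighbourhood of a non-isolated vertex $v$ thus induces a graph of minimum degree at least $2^{p-1}$, which has a $K_{p-1}$ minor by induction. Add $v$.}.

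\begin{proof}[Proof of Theorem~\ref{MinorClosed}]
Lemma~\ref{Lower} gives the lower bound. Let $G\in\GG$ have $n$ vertices. Then $G$ has no $K_{s+1,t}$ minor, hence no $K_{s+t+1}$ minor, so $G$ is $k$-degenerate for $k:=2^{s+t+1}$. Let $h:=|V(T)|$, and let $S$ be the set of vertices of degree at most $s$ in $T$. Since $\alpha_k(T[S])\leq\alpha(T[S])=\alpha_s(T)$, Lemma~\ref{Ordering} shows that $T[S]$ has at most $h!\,k^h n^{\alpha_s(T)}$ images in $G$. Fix one of them, $\psi$.

Consider a vertex $u\in V(T)\setminus S$. Follow $s+1$ of the edges at $u$ outwards until each reaches a leaf of $T$. This gives an $L$-fan in $T$ with centre $u$, where $L$ is a set of $s+1$ leaves, and $L\subseteq S$ since $s\geq1$. Every image of $T$ extending $\psi$ therefore sends $u$ to the centre of a $\psi(L)$-fan with at most $h$ vertices. By Lemma~\ref{Fan}, there are fewer than $t(s+2)^h$ such centres. Multiplying over all $u$,
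\[I(T,G)\leq h!\,k^h\big(t(s+2)^h\big)^h\,n^{\alpha_s(T)}.\qedhere\]
\end{proof}

\section{Beyond Minor-Closed Classes}
\label{BeyondSection}

The results in \cite{HW} on map graphs and on drawings with few crossings rest on the excluded-subgraph lemma mentioned in the introduction. This section proves that lemma, independently of the preceding sections.

For a non-empty tree $U$ and $s,t\in\NN$, construct $\blow{U}{s,t}$ from $t$ disjoint copies of $U$ as follows. For each $v\in V(U)$, add $\max\{s+1-\deg_U(v),0\}$ new vertices, each adjacent to the $t$ copies of $v$.

The next statement is \cite[Lemma~6]{HW}, with $t^h$ in place of the factor $(h!(t-1)^h+1)^h$ in the constant there. The proof applies the maximal disjoint family step of Erd\H{o}s and Rado \cite{ER} directly to one subtree at a time. This makes edge covers, coherent families and sunflowers unnecessary.

\begin{lem}
\label{Excluded}
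Let $s,t,n\in\NN$ and $\rho\geq0$, and let $T$ be a forest with $h$ vertices. Let $G$ be a graph with $n$ vertices and at most $\rho n$ edges that has no subgraph isomorphic to $\blow{U}{s,t}$ for any non-empty subtree $U$ of $T$. Then
$$I(T,G)\leq c(h)\,n^{\alpha_s(T)},\qquad\text{where } c(j):=j!^2\,t^j(\rho+1)^j.$$
\end{lem}

\begin{proof}
Let $S$ be the set of vertices of degree at most $s$ in $T$. We show by induction on $j$ that, for every set $J$ of $j$ vertices of $T$, every map $\psi:V(T)\setminus J\to V(G)$ extends to at most $c(j)\,n^{\alpha(T[J\cap S])}$ images of $T$. The case $j=0$ is trivial, and the case $j=h$ is the lemma. Let $j\geq1$.

First suppose that $J\cap S\neq\emptyset$. Choose a vertex $v$ of degree at most $1$ in the forest $F:=T[J\cap S]$, and let $A$ consist of $v$ and its neighbour in $F$, if any. Then $\alpha(F-A)\leq\alpha(F)-1$, since $v$ can be added to any stable set of $F-A$. There are at most $n$ ways to place $A$ if $|A|=1$, and at most $2\rho n$ if $|A|=2$. Both numbers are at most $(\rho+1)^{|A|}n$. By induction applied to $J\setminus A$, the number of extensions is at most
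$$(\rho+1)^{|A|}n\cdot c(j-|A|)\,n^{\alpha(F)-1}\leq c(j)\,n^{\alpha(F)}.$$

Now suppose that $J\cap S=\emptyset$. Let $U$ be a component of $T[J]$. Take a maximal family of images $\phi_1,\dots,\phi_q$ extending $\psi$ for which the sets $\phi_i(V(U))$ are pairwise disjoint, and let $W$ be the union of these sets. Each $v\in V(U)$ has at least $s+1-\deg_U(v)$ neighbours outside $J$, and no two vertices of $U$ share such a neighbour because $T$ is acyclic. The $\phi_i$ are injective and agree outside $J$, so any $t$ of them would give a copy of $\blow{U}{s,t}$ in $G$. Thus $q<t$ and $|W|\leq tj$. By maximality, every image extending $\psi$ sends some $u\in V(U)$ to some $w\in W$. There are at most $tj^2$ pairs $(u,w)$, and by induction applied to $J\setminus\{u\}$, each accounts for at most $c(j-1)$ images. The total is at most $tj^2c(j-1)\leq c(j)$.
\end{proof}

\section{Open Problems}

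Lemmas~\ref{Ordering} and~\ref{Fan} make no reference to forests. Can they be used to give a comparably short proof of the theorem of Huynh, Joret and Wood \cite{HJW}, which counts copies of an arbitrary graph $H$ in a surface? The obstacle is that a vertex of large degree in $H$ need not be the centre of a large fan ending at vertices of small degree.

\end{document}
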